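\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{numpar}{7pt}{5pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{numpar}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}
\renewcommand{\labelitemi}{$\circ$}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
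\newcommand{\sJ}{\mathscr{J}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{\textbf{\large INTERSECTIONS OF QUADRICS AND OTHER COMPLETE INTERSECTIONS OVER FIELDS OF COHOMOLOGICAL DIMENSION ONE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsen's bound asserts that forms of degrees $d_1,\ldots,d_r$ in more than $d_1+\cdots+d_r$ variables have a common zero. Colliot-Th\'el\`ene and Madore showed that it can fail over a field of cohomological dimension one, even for zero-cycles of degree one. We prove that it fails for a whole range of smooth complete intersections: if the $d_j$ are powers of one prime, the number of variables can be as large as $\sum_j(2d_j-1)-1$. In particular, there is a field with free pro-$2$ absolute Galois group over which $r$ quadratic forms in $3r-1$ variables need not have a common zero. Over the same field, there are nonsingular anisotropic forms of degree $d=2^s$ in more than $\frac12 d^{\log_2 3}$ variables.
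\end{abstract}

\tableofcontents

\section{Tsen's Bound in Cohomological Dimension One}

Let $F$ be a field of characteristic $0$. A system of forms $f_1,\ldots,f_r$ over $F$ is \emph{anisotropic} if it has no nontrivial common zero in $F$. The \emph{index} of the projective scheme that it defines is the greatest common divisor of the degrees of its closed points. Suppose that the forms have degrees $d_1,\ldots,d_r$ and involve $m$ variables. If $F$ is the function field of a complex curve, then every anisotropic system obeys \emph{Tsen's bound}
\[
m\le d_1+\cdots+d_r .
\]
Such a field has cohomological dimension $1$. Kato and Kuzumaki \cite{KK} asked whether this property alone forces a hypersurface to have index $1$ as soon as $m>d_1$. Before discussing the answer, we recall what cohomological dimension $1$ does and does not give.

\subsubsection*{Digression: fields of cohomological dimension one}
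The condition means that every finite extension of $F$ has trivial Brauer group.
\begin{itemize}
\item Every homogeneous space under a connected linear group then has a rational point \cite[Chapter~III, \S2.4]{Serre}. In particular, a single quadratic form obeys Tsen's bound.
\item By a theorem of Leep \cite{Leep}, it follows that an anisotropic system of $r$ quadratic forms has at most $r(r+1)$ variables.
\item Ax \cite{Ax} showed that a single form of higher degree need not obey Tsen's bound. His hypersurfaces have points over extensions of coprime degrees, so their index is $1$.
\end{itemize}
Ax's phenomenon cannot occur when the absolute Galois group of $F$ is a pro-$p$ group. Over such a field, a variety has no rational point exactly when $p$ divides its index. Moreover, the cohomological dimension is at most $1$ exactly when the Galois group is a free pro-$p$ group.

\medskip
Colliot-Th\'el\`ene and Madore \cite{CTM} answered the question of Kato and Kuzumaki in the negative. Their cubic and quartic del Pezzo surfaces, like the later examples in \cite{CT}, exceed Tsen's bound by exactly one variable. This leaves the following quantitative problem.

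\begin{quest}
By how much can a system of forms exceed Tsen's bound over a field whose absolute Galois group is a free pro-$p$ group?
\end{quest}

We give two lower bounds, one for
\begin{itemize}
\item smooth complete intersections of arbitrary multidegree, and one for
\item systems of quadratic forms and the forms of high degree built from them.
\end{itemize}
Given a prime $p$ and degrees $d_1,\ldots,d_r\ge2$, let $q_j$ be the largest power of $p$ that divides $d_j$.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:A}
For each prime $p$, there is a field $F\supset\CC$ with free pro-$p$ absolute Galois group that has the following property. Whenever
\begin{equation}\label{eq:range}
3\le n\le 2\sum_{j=1}^r(q_j-1)-2,
\end{equation}
there is a smooth complete intersection in $\PP^{n+r}_F$ of multidegree $(d_1,\ldots,d_r)$ whose index is divisible by $p$.
\end{thm}

\begin{thm}[Corollary~\ref{cor:quadrics} and Theorem~\ref{thm:forms}]\label{thm:B}
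There is a field of characteristic $0$ with free pro-$2$ absolute Galois group over which there exist
\begin{enumerate}[(i)]
\item for each $r\ge3$, an anisotropic system of $r$ quadratic forms in $3r-1$ variables, and
\item for each $d=2^s\ge4$, a nonsingular anisotropic form of degree $d$ in more than $\frac12 d^{\log_23}$ variables.
\end{enumerate}
\end{thm}

These results do not determine the answer to the Question, since we prove no matching upper bound.

\subsection*{Background and Remarks on Theorem~\ref{thm:A}}
The closest earlier work is the following.
\begin{itemize}
\item Merkurjev \cite{Merk} used towers of function fields to construct fields of cohomological dimension $2$ that carry large anisotropic quadratic forms. This disproved the conjecture of \cite{KK} in dimension $2$.
\item Colliot-Th\'el\`ene and Madore \cite{CTM} treated cubic surfaces by means of Rost's degree formula, and intersections of two quadrics in $\PP^4$ by means of Riemann--Roch. Their paper also contains a variant of the second argument, due to Koll\'ar.
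\item Colliot-Th\'el\`ene \cite{CT} applied the degree formula to hypersurfaces of degree $p$ in $\PP^p$, for every prime $p\ge5$.
\item Esnault, Levine and Wittenberg \cite{ELW} proved that, over $\CC(\!(t)\!)$, the index of a proper scheme divides the Euler characteristic of each coherent sheaf on it. Wittenberg \cite{Wit} used this kind of statement to prove several cases of the conjecture of \cite{KK}.
\end{itemize}

We build the field $F$ as in \cite[\S2]{CTM}, by repeatedly passing to function fields of Severi--Brauer varieties. The difficulty is to show that the index survives each step. The degree formula compares two varieties of the same dimension, and this is why the hypersurfaces in \cite{CT} have dimension $p-1$. In its place we use a congruence for all coherent sheaves at once, in the spirit of \cite{ELW} and \cite{Wit}.

Let $X$ be the generic complete intersection of dimension $n$ and multidegree $(d_1,\ldots,d_r)$, and let $\nu=n-\sum_j(q_j-1)$. Modulo $p$, the Hilbert polynomial of $X$ takes the same values as that of a vector bundle on $\PP^\nu$. Comparing the Riemann--Roch formulas of $X$ and $\PP^\nu$ then yields an additive function $\varphi$ of coherent sheaves. It is divisible by $p$ on each $\cO_X(j)$, and it equals $1$ on a rational point. The heart of the proof is the following property of $\varphi$.

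\begin{thm}[Theorem~\ref{thm:div}]\label{thm:C}
Assume \eqref{eq:range}. Let $L$ be any extension of the field of definition of $X$, and let $A$ be a central simple $L$-algebra of degree $a$ whose period is divisible by $p$. If $A$ acts on a coherent sheaf $\sE$ on $X_L$, then $\varphi(\sE)\in pa\ZZ$.
\end{thm}

The proof is topological. After spreading out, the Brauer class is detected on a closed oriented surface $\Sigma$. The inequality \eqref{eq:range} is what allows the Lefschetz theorem to map $\PP^\nu\times\Sigma$ into the total space of the family. Topological $K$-theory has been used to obstruct twisted sheaves in work on the period-index problem, notably by Antieau and Williams \cite{AW} and by Hotchkiss \cite{Hot}; see also de Jong and Perry \cite{dJP}.

\subsection*{Background and Remarks on Theorem~\ref{thm:B}}
Taking copies of the pair of quadratic forms in \cite{CTM} in disjoint sets of variables, together with one binary form when $r$ is odd, gives an anisotropic system of $r$ quadratic forms in $\lfloor5r/2\rfloor$ variables. As far as we know, this is the best bound available from the literature. Part (i) improves on it for every $r\ge3$, and our systems define smooth Fano varieties with $\omega\cong\cO(1-r)$.

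Part (ii) is obtained in two steps.
\begin{itemize}
\item We substitute the systems of (i) into one another, following Lang \cite{Lang} and Nagata \cite{Nagata}. Applied to the examples of \cite{CTM} and \cite{CT}, this procedure gives exponents up to $\log_2(5/2)\approx1.32$. Here it gives $\log_23\approx1.58$.
\item We make the resulting forms nonsingular by perturbing them over a field of Puiseux series.
\end{itemize}
We do not know whether the exponent can be arbitrarily large, or even whether it can exceed $2$.

\subsection*{Notations and conventions}
\begin{itemize}
\item The prime $p$ is fixed throughout, and $v_p$ is the $p$-adic valuation.
\item The hyperplane class of a projective space is denoted by $h$, as are its pullbacks.
\item The homotopy and (co)homology groups of a complex variety are those of its space of complex points, unless marked as \'etale.
\item We write $K_0$ for the algebraic Grothendieck group and $K^0$ for complex topological $K$-theory. We identify $K_0(\PP^\nu)=K^0(\PP^\nu)=\ZZ[T]/(1-T)^{\nu+1}$, where $T=[\cO(-1)]$. For $\nu<0$, the space $\PP^\nu$ is empty and this ring is zero.
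\item An \emph{action} of an $L$-algebra $A$ on a coherent sheaf $\sE$ is a unital $L$-algebra homomorphism $A\to\End(\sE)$.
\item The \emph{period} of a central simple algebra $A$ is the order of its Brauer class. It divides the Schur index $\ind(A)$.
\end{itemize}

\section{Generalities on Families of Complete Intersections}

This section collects the inputs to \S\ref{sec:index}. Lemma~\ref{lem:K0} starts the construction of the field $F$. Lemmas~\ref{lem:Lefschetz}, \ref{lem:ch} and \ref{lem:surface} enter the proof of Theorem~\ref{thm:div}.

\begin{para}[The generic complete intersection]\label{para:setup}
A \emph{type} is a tuple $\tau=(n;d_1,\ldots,d_r)$, with all $d_j\ge2$, that satisfies \eqref{eq:range}. Given a type, we put
\[
N=n+r,\qquad D=d_1\cdots d_r,\qquad \nu=n-\sum_j(q_j-1)=N-\sum_jq_j .
\]
The upper bound in \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:nu}
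2\nu+2\le n .
\end{equation}
Also, \eqref{eq:range} forces $\sum_j(q_j-1)\ge3$, so the multidegree is neither $(2)$ nor $(2,2)$.

Let $S$ be the complex affine space of $r$-tuples of forms of degrees $d_1,\ldots,d_r$ in $N+1$ variables. Let $\cX_S\subset\PP^N\times S$ be their universal zero locus. The \emph{generic complete intersection} $X=X_\tau$ is the fibre of $\cX_S$ over the field $k_\tau=\CC(S)$. It is smooth of dimension $n$.

A \emph{family of type $\tau$} is a smooth morphism $\pi\colon\cX\to B$ of relative dimension $n$, obtained by pulling back $\cX_S$ along a dominant morphism $B\to S$ from a smooth connected affine complex variety.
\end{para}

\begin{lem}\label{lem:K0}
If $k$ is a purely transcendental extension of $k_\tau$, then $K_0(X_k)$ is generated by the classes of the line bundles $\cO(j)$.
\end{lem}

\begin{proof}
A coherent sheaf on $X_k$ is defined over $k_\tau(t_1,\ldots,t_M)$ for some $M$. It therefore extends to a coherent sheaf on $\cX_S\times\mathbb{A}^M$. The latter scheme is a vector bundle over $\PP^N$, because vanishing at a given point is one nontrivial linear condition on each form. Its Grothendieck group of coherent sheaves is thus $K_0(\PP^N)$, which is generated by the $\cO(j)$.
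\end{proof}

We shall use two classical theorems about a smooth complex complete intersection $Z\subset\PP^N$ of dimension $n\ge3$. By the Lefschetz theorem (see \cite[\S7]{Milnor}), the pair $(\PP^N,Z)$ is $n$-connected. By the Noether--Lefschetz theorem \cite[Expos\'e~XIX, Th\'eor\`eme~1.3]{SGA7}, if $n$ is even, $Z$ is very general and the multidegree is neither $(2)$ nor $(2,2)$, then every algebraic class in $H^n(Z,\QQ)$ is a multiple of $h^{n/2}$.

\begin{lem}\label{lem:Lefschetz}
Let $\cX\to B$ be a family of type $\tau$.
\begin{enumerate}[(a)]
\item\label{it:homotopy} Every continuous map to $\PP^N\times B$ from a CW complex of dimension at most $n$ is homotopic to a map with values in $\cX$.
\item\label{it:cohomology} Let $\gamma\in H^j(\cX,\QQ)$ with $j\le n$. If the restriction of $\gamma$ to one fibre $\cX_b$ comes from $\PP^N$, then $\gamma$ comes from $\PP^N\times B$.
\end{enumerate}
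\end{lem}

\begin{proof}
By Ehresmann's theorem, the inclusion $\cX\subset\PP^N\times B$ is a map of fibre bundles over $B$.

\eqref{it:homotopy}: The homotopy fibre of this inclusion is that of $\cX_b\subset\PP^N$. Hence the pair $(\PP^N\times B,\cX)$ is $n$-connected, which gives the claim.

\eqref{it:cohomology}: The groups $H^i(\PP^N,\cX_b;\QQ)$ form local systems on $B$, and they vanish for $i\le n$. By the Leray spectral sequence of the pair, the restriction
\[
H^{j+1}(\PP^N\times B,\cX;\QQ)\longrightarrow H^{j+1}(\PP^N,\cX_b;\QQ)
\]
is injective for $j\le n$. The coboundary of $\gamma$ lies in its kernel, so it is zero.
\end{proof}

\begin{para}[Numerical Chern characters]\label{para:numerical}
Let $L$ be an extension of $k_\tau$. For $\sE\in K_0(X_L)$ and $0\le i\le n$, we set
\[
\alpha_i(\sE)=D^{-1}\deg\bigl(\ch_i(\sE)\,h^{n-i}\bigr)\in\QQ .
\]
The Todd class of $X$ is a polynomial $\mathrm{td}(h)$ in $h$ with constant term $1$. By Riemann--Roch, $\chi(X_L,\sE(j))$ is $D$ times the coefficient of $h^n$ in
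\[
\Bigl(\sum_i\alpha_i(\sE)h^i\Bigr)\,\mathrm{td}(h)\,e^{jh}.
\]
It follows that each $\alpha_i(\sE)$ is a $\QQ$-linear function of the Hilbert polynomial of $\sE$, and that this function depends only on $\tau$.
\end{para}

\begin{lem}\label{lem:ch}
Let $\pi\colon\cX\to B$ be a family of type $\tau$ and let $\sE$ be an algebraic vector bundle on $\cX$. Let $\alpha_i$ be the numbers attached to the restriction of $\sE$ to the generic fibre. After replacing $B$ by a dense affine open subset, we have
\[
\ch_i(\sE)=\alpha_ih^i\quad\text{in }H^{2i}(\cX,\QQ),\qquad\text{whenever }2i\le n.
\]
\end{lem}

\begin{proof}
For $0\le l<i\le n/2$, the class $\pi_*(\ch_i(\sE)h^{n-l})\in CH^{i-l}(B)_\QQ$ has positive codimension. We shrink $B$ so that these finitely many classes vanish.

Let $2i\le n$. Since $B\to S$ is dominant, some fibre $\cX_b$ is a very general complete intersection. The restriction of $\ch_i(\sE)$ to this fibre comes from $\PP^N$. Indeed, this follows from the Lefschetz theorem if $2i<n$, and from the Noether--Lefschetz theorem if $2i=n$. By Lemma~\ref{lem:Lefschetz}\eqref{it:cohomology}, we may therefore write
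\[
\ch_i(\sE)=\sum_{l=0}^i h^l\,\pi^*\gamma_l,\qquad \gamma_l\in H^{2i-2l}(B,\QQ).
\]
The subvariety $\cX\subset\PP^N\times B$ is the zero scheme of a regular section of $\bigoplus_j\cO(d_j)$, so its class is $Dh^r$. Consequently $\pi_*(h^n)=D$, and $\pi_*(h^j)=0$ for $j\ne n$. The projection formula now gives
\[
D\gamma_l=\pi_*\bigl(\ch_i(\sE)\,h^{n-l}\bigr).
\]
The right side is $0$ for $l<i$ and $D\alpha_i$ for $l=i$.
\end{proof}

The last lemma says that a Brauer class of a complex function field is visible on a real surface. It holds even when the image of the class in $H^3(B,\ZZ)$ is zero.

\begin{lem}\label{lem:surface}
Let $\sA$ be an Azumaya algebra of degree $a$ on a smooth connected complex variety $B$. Suppose that the period of $\sA$ over $\CC(B)$ is divisible by $p$. Then there are a closed connected oriented surface $\Sigma$, a continuous map $g\colon\Sigma\to B$ and a complex vector bundle $V$ of rank $a$ on $\Sigma$ such that
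\[
g^*\sA\cong\End(V)\qquad\text{and}\qquad v_p(\deg V)<v_p(a).
\]
\end{lem}

\begin{proof}
Let $\beta\in H^2_{\text{\'et}}(B,\mu_a)=H^2(B,\ZZ/a)$ be the obstruction to lifting the $\mathrm{PGL}_a$-torsor of $\sA$ to $\mathrm{SL}_a$. The Brauer class of $\sA$ is the image of $\beta$ under
\[
H^2_{\text{\'et}}(B,\mu_a)\longrightarrow H^2_{\text{\'et}}(B,\mu_\infty)\longrightarrow H^2_{\text{\'et}}(B,\mathbb{G}_m).
\]
The middle group is $H^2(B,\QQ/\ZZ)=\Hom(H_2(B,\ZZ),\QQ/\ZZ)$.

Let $a'$ be the prime-to-$p$ part of $a$. By hypothesis, $a'[\sA]\ne0$. Hence there is a class $\sigma\in H_2(B,\ZZ)$ with $a'\langle\beta,\sigma\rangle\ne0$ in $\ZZ/a$. In other words, $\langle\beta,\sigma\rangle$ is nonzero modulo $p^{v_p(a)}$.

We represent $\sigma$ by a map $g\colon\Sigma\to B$ from a closed connected oriented surface. Since $H^3(\Sigma,\ZZ)=0$, the topological $\mathrm{PGL}_a(\CC)$-bundle of $g^*\sA$ lifts to $\mathrm{GL}_a(\CC)$. Thus $g^*\sA\cong\End(V)$ for some $V$ of rank $a$. The obstruction to lifting this bundle to $\mathrm{SL}_a(\CC)$ is $\pm c_1(V)$ modulo $a$. Therefore $\deg V\equiv\pm\langle\beta,\sigma\rangle\pmod a$, and the inequality follows.
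\end{proof}

\section{The Index of the Generic Complete Intersection}\label{sec:index}

Here we prove Theorem~\ref{thm:A}. We first define the function $\varphi$ and establish its divisibility on sheaves with an action of a central simple algebra (Theorem~\ref{thm:div}). We then deduce that the congruence $\varphi\equiv0\pmod p$ passes to function fields of Severi--Brauer varieties (Proposition~\ref{prop:SB}). Until Corollary~\ref{cor:main}, we fix a type $\tau$, and $L$ denotes an arbitrary extension of $k_\tau$.

\begin{defn}
For $\sE\in K_0(X_L)$, let $\xi(\sE)\in K_0(\PP^\nu)\otimes\QQ$ be the class with Chern character $\sum_{i\le\nu}\alpha_i(\sE)h^i$. Write $d_j=q_je_j$ and put
\[
U=\prod_{j=1}^r\bigl(1+T+\cdots+T^{e_j-1}\bigr)^{q_j}.
\]
We define
\[
\varphi(\sE)=\chi(X_L,\sE)-\chi\bigl(\PP^\nu,U\cdot\xi(\sE)\bigr)\in\QQ .
\]
\end{defn}

For example, if all the $d_j$ are powers of $p$ and $\sum_jd_j=N$, then $\nu=0$ and $\varphi(\sE)=\chi(\sE)-\mathrm{rank}(\sE)$.

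By \ref{para:numerical}, the number $\varphi(\sE)$ is a linear function of the Hilbert polynomial of $\sE$. It is therefore unchanged by extending $L$ and constant in flat families. It is multiplied by $[L':L]$ under pushforward along a finite extension $L'/L$.

\begin{lem}\label{lem:values}~
\begin{enumerate}[(a)]
\item\label{it:line} We have $\varphi(\cO_X(j))\in p\ZZ$ for every integer $j$.
\item\label{it:point} We have $\varphi(\cO_x)=[\kappa(x):L]$ for every closed point $x\in X_L$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:line}: By the Koszul resolution, the class of $\cO_X$ in $K_0(\PP^N)$ is
\[
\prod_i(1-T^{d_i})\equiv\prod_i(1-T^{e_i})^{q_i}=(1-T)^{N-\nu}\,U\pmod p .
\]
The factor $(1-T)^{N-\nu}$ is the class of a linear subspace $\PP^\nu$, and it is zero when $\nu<0$. Hence
\[
\chi(X,\cO(j))\equiv\chi(\PP^\nu,U\cdot\cO(j))\pmod p .
\]
It remains to note that $\xi(\cO_X(j))=[\cO(j)]$.

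\eqref{it:point}: We have $\alpha_i(\cO_x)=0$ for $i<n$. Since $\nu<n$, it follows that $\xi(\cO_x)=0$.
\end{proof}

\begin{thm}\label{thm:div}
Given
\begin{itemize}
\item an extension $L$ of $k_\tau$,
\item a central simple $L$-algebra $A$ of degree $a$ whose period is divisible by $p$, and
\item a coherent sheaf $\sE$ on $X_L$ with an action of $A$,
\end{itemize}
we have $\xi(\sE)\in pa\,K_0(\PP^\nu)$ and $\varphi(\sE)\in pa\ZZ$.
\end{thm}

\begin{proof}
Each $H^i(X_L,\sE)$ is an $A$-module, so its dimension is a multiple of $a\cdot\ind(A)$. Since $p$ divides $\ind(A)$, we get $\chi(X_L,\sE)\in pa\ZZ$. It therefore suffices to prove the assertion about $\xi(\sE)$, and we may assume that $\nu\ge0$.

We first reduce to vector bundles. The sheaf $\sE$ is an $A$-linear quotient of a finite sum of sheaves $A\otimes_L\cO(-j)$. We repeat this with the kernel. Since $X_L$ is smooth of dimension $n$, the $n$-th kernel is locally free. Thus $\sE$ has a finite resolution by vector bundles with an action of $A$. As $\xi$ is additive, we may assume that $\sE$ itself is a vector bundle.

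Next, we spread out. The algebra, the bundle and the action descend to a subfield of $L$ that is finitely generated over $k_\tau$. The period over this subfield is a multiple of the period over $L$, and the Hilbert polynomial is unchanged. We may therefore assume that $L=\CC(B)$ for a family $\pi\colon\cX\to B$ of type $\tau$. After shrinking $B$, we may also assume that
\begin{itemize}
\item $A$ extends to an Azumaya algebra $\sA$ on $B$,
\item $\sE$ extends to a vector bundle on $\cX$ with an action of $\pi^*\sA$, and
\item the conclusion of Lemma~\ref{lem:ch} holds for this bundle, which we again call $\sE$.
\end{itemize}
Put $\xi=\xi(\sE)$. Choose $g\colon\Sigma\to B$ and $V$ as in Lemma~\ref{lem:surface}, and set $\delta=\deg V$.

Let $\iota\colon\PP^\nu\to\PP^N$ be a linear embedding. By \eqref{eq:nu}, the manifold $\PP^\nu\times\Sigma$ has real dimension at most $n$. Lemma~\ref{lem:Lefschetz}\eqref{it:homotopy} thus gives a continuous map
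\[
s\colon\PP^\nu\times\Sigma\longrightarrow\cX
\]
that is homotopic to $\iota\times g$ in $\PP^N\times B$. We compute the Chern character of $s^*\sE$ in two ways.

On the one hand, $s^*h=h$. Only the components $\ch_i$ with $i\le\nu+1$ can be nonzero on $\PP^\nu\times\Sigma$, and Lemma~\ref{lem:ch} applies to all of them by \eqref{eq:nu}. Since $h^{\nu+1}=0$ on $\PP^\nu$, we obtain
\begin{equation}\label{eq:first}
\ch(s^*\sE)=\sum_{i\le\nu}\alpha_ih^i=\ch(\xi).
\end{equation}

On the other hand, $\pi\circ s$ is homotopic to $g\circ\mathrm{pr}_\Sigma$. Hence $s^*\pi^*\sA$ is isomorphic to $\End(\mathrm{pr}_\Sigma^*V)$ as a bundle of algebras. By Morita equivalence, we have $s^*\sE\cong\mathrm{pr}_\Sigma^*V\otimes W$ for a topological vector bundle $W$ on $\PP^\nu\times\Sigma$. Let $\omega\in H^2(\Sigma,\ZZ)$ be the orientation class, so that $\ch(V)=a+\delta\omega$. Dividing \eqref{eq:first} by this class gives
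\begin{equation}\label{eq:second}
\ch(W)=\frac1a\ch(\xi)-\frac{\delta}{a^2}\ch(\xi)\,\omega .
\end{equation}

The projective bundle theorem \cite[\S2.7]{Atiyah} gives $K^0(\PP^\nu\times\Sigma)=K^0(\PP^\nu)\otimes K^0(\Sigma)$. Moreover, the Chern character maps $K^0(\Sigma)$ onto $\ZZ\oplus\ZZ\omega$. Therefore \eqref{eq:second} shows that both
\[
\frac{\xi}{a}\qquad\text{and}\qquad\frac{\delta}{a}\cdot\frac{\xi}{a}
\]
lie in the free abelian group $K_0(\PP^\nu)$. Since $v_p(\delta/a)<0$, the element $\xi/a$ is divisible by $p$.
\end{proof}

\begin{defn}
The field $L$ is \emph{$\tau$-admissible} if $\varphi(\sE)\in p\ZZ$ for every coherent sheaf $\sE$ on $X_L$.
\end{defn}

By Lemma~\ref{lem:values}\eqref{it:point}, if $L$ is $\tau$-admissible, then $p$ divides the index of $X_L$.

\begin{prop}\label{prop:SB}
Let $Y$ be the Severi--Brauer variety of a central simple $L$-algebra $A$ of period $p$. If $L$ is $\tau$-admissible, then so is $L(Y)$.
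\end{prop}

\begin{proof}
Let $a$ be the degree of $A$, so that $Y_{\overline L}\cong\PP^{a-1}$. There is a vector bundle $\sJ$ on $Y$ with $\sJ_{\overline L}\cong\cO(-1)^{\oplus a}$ whose endomorphism algebra is $A$ or its opposite \cite[\S8.4]{Quillen}. For $j\ge0$, the algebra $A_j=\End(\sJ)^{\otimes j}$ acts on $\sJ^{\otimes j}$. It is central simple of degree $a^j$, and its Brauer class is $\pm j[A]$.

Let $\sE_\eta$ be a coherent sheaf on $X_{L(Y)}$. We extend it to a coherent sheaf $\sE$ on $X_L\times Y$. Let $\rho\colon X_L\times Y\to X_L$ be the projection, and put
\[
G_j=\sum_i(-1)^i\bigl[R^i\rho_*(\sE\otimes\sJ^{\otimes j})\bigr]\in K_0(X_L).
\]

\smallskip
\underline{Claim}: We have $\varphi(G_j)\in pa^j\ZZ$ for all $j\ge0$.

\smallskip
\underline{Proof}: The algebra $A_j$ acts on each sheaf $R^i\rho_*(\sE\otimes\sJ^{\otimes j})$. If $p\nmid j$, then $A_j$ has period $p$, and Theorem~\ref{thm:div} applies. If $p\mid j$, then $A_j$ is a matrix algebra. In this case each of the sheaves is a direct sum of $a^j$ copies of a coherent sheaf on $X_L$, and the claim follows from the admissibility of $L$.

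\smallskip
Over $\overline L$, the class $G_j$ becomes $a^j$ times the class of $R\rho_*(\sE\otimes\cO_{\PP^{a-1}}(-j))$. For any point $y\in Y(\overline L)$, the Koszul complex gives
\[
[\cO_y]=\sum_{j=0}^{a-1}(-1)^j\binom{a-1}{j}[\cO(-j)]\qquad\text{in }K_0(\PP^{a-1}).
\]
We choose $y$ in a dense open subset of $Y$ over which $\sE$ is flat. Then the fibre $\sE_y$ is also the derived fibre, and it has the same Hilbert polynomial as $\sE_\eta$. Hence
\[
\varphi(\sE_\eta)=\varphi(\sE_y)=\sum_{j=0}^{a-1}(-1)^j\binom{a-1}{j}\frac{\varphi(G_j)}{a^j},
\]
which lies in $p\ZZ$ by the Claim.
\end{proof}

We can now carry out the tower construction of \cite[\S2]{CTM}, for all types at once. The result is a more precise form of Theorem~\ref{thm:A}.

\begin{cor}\label{cor:main}
There is a field $F$ with free pro-$p$ absolute Galois group that contains $k_\tau$ and is $\tau$-admissible, for every type $\tau$. In particular, $p$ divides the index of each generic complete intersection $X_\tau$ over $F$.
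\end{cor}

\begin{proof}
Let $k$ be the field obtained from $\CC$ by adjoining the coefficients of the generic forms of every type, as independent indeterminates. We call an extension of $k$ \emph{admissible} if it is $\tau$-admissible for every $\tau$. By Lemmas~\ref{lem:K0} and \ref{lem:values}\eqref{it:line}, the field $k$ is admissible. Admissibility is preserved by
\begin{itemize}
\item filtered unions, since every coherent sheaf descends to some member of the union,
\item finite extensions $L'/L$ of degree prime to $p$, as we check next, and
\item function fields of Severi--Brauer varieties of period $p$, by Proposition~\ref{prop:SB}.
\end{itemize}
For the second item, let $\sE$ be a coherent sheaf on $X_{L'}$. Pushing forward to $X_L$ shows that $[L':L]\varphi(\sE)\in p\ZZ$. Moreover, $\varphi(\sE)$ is an integer. Indeed, the proof of Theorem~\ref{thm:div}, run with $A=L'$, a constant map $g$ and a trivial line bundle $V$, shows that $\xi(\sE)\in K_0(\PP^\nu)$. Thus $\varphi(\sE)\in p\ZZ$.

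Let $L$ be admissible. We well-order the $p$-torsion subgroup $\Br(L)[p]$ and split its elements in turn. If the next class is still nonzero, we pass to the function field of a corresponding Severi--Brauer variety; at limit ordinals we take unions. In the algebraic closure of the resulting field, we then take the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group. This produces an admissible field $L^+\supset L$ with pro-$p$ absolute Galois group, such that $\Br(L)[p]\to\Br(L^+)$ is zero.

Let $F$ be the union of $k\subset k^+\subset k^{++}\subset\cdots$. It is admissible. Every finite Galois extension of $F$ and every class in $\Br(F)[p]$ descends to some stage of the tower. Hence the absolute Galois group $G$ of $F$ is a pro-$p$ group, and $\Br(F)[p]=0$. Since $F\supset\CC$, this says that $H^2(G,\ZZ/p)=0$. A pro-$p$ group with this property is free \cite[Chapter~I, \S\S4.1--4.2]{Serre}.
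\end{proof}

\begin{rem}
The upper bound in \eqref{eq:range} enters only through \eqref{eq:nu}, and it cannot be weakened by $2$ for all multidegrees. Indeed, the weakened bound would allow $p=2$, $n=4$ and multidegree $(2,2)$. By Leep's theorem, however, two quadratic forms in $7$ variables have a common zero over every field of characteristic $0$ and cohomological dimension $1$.
\end{rem}

\section{The Case of Quadratic Forms}

In this section $p=2$, and we deduce Theorem~\ref{thm:B} from Corollary~\ref{cor:main}. We end with a version in higher cohomological dimension. To obtain nonsingular forms, we first enlarge the field slightly.

\begin{para}[Puiseux series]\label{para:Puiseux}
Let $F$ be the field of Corollary~\ref{cor:main} and let $F'=\bigcup_{e\ge1}F(\!(t^{1/e})\!)$. This is a Henselian valued field with divisible value group and residue field $F$ of characteristic $0$. Its absolute Galois group is therefore that of $F$.

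Consider a system of forms over the valuation ring of $F'$. If its reduction is anisotropic over $F$, then it is anisotropic over $F'$. Indeed, a nontrivial zero can be scaled to have integral coordinates, one of which is a unit, and then reduced. In particular, anisotropic systems over $F$ remain anisotropic over $F'$.
\end{para}

\begin{cor}\label{cor:quadrics}
For each $r\ge3$, there is a system of $r$ quadratic forms over $F$ in $3r-1$ variables that defines a smooth complete intersection and is anisotropic over $F'$.
\end{cor}

\begin{proof}
The tuple $(2r-2;2,\ldots,2)$, with $r$ entries equal to $2$, satisfies \eqref{eq:range}. The corresponding generic complete intersection lies in $\PP^{3r-2}$. It has no $F$-point by Corollary~\ref{cor:main}, and hence no $F'$-point by \ref{para:Puiseux}.
\end{proof}

\begin{thm}\label{thm:forms}
For each $s\ge2$, there is a nonsingular anisotropic form over $F'$ of degree $2^s$ in
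\[
m_s=\frac{11\cdot3^{s-2}+1}{2}>\frac{3^s}{2}
\]
variables.
\end{thm}

\begin{proof}
We have $m_2=6$ and $m_{s+1}=3m_s-1$. We first construct, by induction on $s$, an anisotropic form $f_s$ over $F$ of degree $2^s$ in $m_s$ variables.

The tuple $(4;4)$ satisfies \eqref{eq:range}, so Corollary~\ref{cor:main} provides $f_2$. Suppose that $f_s$ is given. By Corollary~\ref{cor:quadrics}, there is an anisotropic system $Q_1,\ldots,Q_{m_s}$ of quadratic forms over $F$ in $m_{s+1}$ variables. We put
\[
f_{s+1}=f_s(Q_1,\ldots,Q_{m_s}).
\]
At a zero of $f_{s+1}$, all the $Q_i$ vanish, so that zero is trivial.

It remains to achieve nonsingularity. Let $g=\sum_ix_i^{2^s}$ be the Fermat form in $m_s$ variables. The discriminant of $f_s+tg$ is a polynomial in $t$ whose leading coefficient is the discriminant of $g$, so it is nonzero. Thus $f_s+tg$ is nonsingular over $F'$. It is anisotropic by \ref{para:Puiseux}.
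\end{proof}

Since $3^s=(2^s)^{\log_23}$, the field $F'$ has both properties in Theorem~\ref{thm:B}. The excess in the number of variables carries over to every cohomological dimension.

\begin{cor}
For each $i\ge1$, there is a field $F_i$ of characteristic $0$ and cohomological dimension $i$ such that
\begin{enumerate}[(i)]
\item\label{it:single} over every finite extension of $F_i$, each quadratic form in more than $2^i$ variables is isotropic, and
\item\label{it:system} for each $r\ge3$, some system of $r$ quadratic forms over $F_i$ in $2^{i-1}(3r-1)$ variables is anisotropic over every extension of odd degree.
\end{enumerate}
\end{cor}

\begin{proof}
We take $F_1=F$ and $F_{i+1}=F_i(\!(t_i)\!)$. The field $F$ is not algebraically closed, so its cohomological dimension is $1$. Each step raises the cohomological dimension by $1$ \cite[Chapter~II, \S4.3]{Serre}.

\eqref{it:single}: For $i=1$, this holds because every conic over a finite extension of $F$ has a rational point. A finite extension of $F_{i+1}$ is a complete discretely valued field whose residue field is finite over $F_i$. A diagonal form over it can be written as $q'+\varpi q''$, where $\varpi$ is a uniformiser and $q'$, $q''$ have unit coefficients. If it has more than $2^{i+1}$ variables, then one of $q'$, $q''$ has more than $2^i$. That form is isotropic by induction and Hensel's lemma.

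\eqref{it:system}: The case $i=1$ is Corollary~\ref{cor:quadrics}, since $F$ has no nontrivial extension of odd degree. Let $Q_1,\ldots,Q_r$ be such a system over $F_i$, and consider the forms $Q_j(x)+t_iQ_j(y)$ in twice as many variables.

Let $E$ be an extension of $F_{i+1}$ of odd degree, with normalised valuation $v$. Then $v(t_i)$ is odd, and the residue field of $E$ has odd degree over $F_i$. The $Q_j$ are thus anisotropic over the residue field. For every nonzero vector $x$ over $E$, it follows that
\[
\min_jv(Q_j(x))=2\min_lv(x_l)
\]
is even. In the same way, $\min_jv(t_iQ_j(y))$ is odd for every nonzero $y$. Hence the equations $Q_j(x)=-t_iQ_j(y)$ force $x=y=0$.
\end{proof}

\end{document}
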